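\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An integral test for the maxima of Littlewood polynomials on $[-1,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_n(x)=\sum_{k=0}^n\varepsilon_kx^k$ have independent uniform signs as coefficients. For every positive nonincreasing $\varphi$, we prove that $\max_{[-1,1]}|f_n|\le\sqrt n\,\varphi(n)$ holds infinitely often with probability zero or one according as $\sum_n F(\varphi(n))^2/(n\varphi(n)^2)$ converges or diverges. Here $F$ is the small-ball function of the Laplace transform of white noise on $[0,1]$. We also find the second-order asymptotics of $\log F$, and deduce that almost surely
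\[
\liminf_{n\to\infty}\frac{\max_{[-1,1]}|f_n|}{\sqrt n\,\exp\big(-(\frac{3\pi^2}{4}\log\log n)^{1/3}\big)}=\frac{\sqrt{8\pi e}}{v},
\]
where $v$ is the exponential growth rate of the volume of the set of real trigonometric polynomials bounded by one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random Littlewood polynomials on an interval}
Let $(\varepsilon_k)_{k\ge0}$ be independent and uniform on $\{-1,1\}$, and put
\[
f_n(x)=\sum_{k=0}^n\varepsilon_kx^k,\qquad \nm{f_n}_\infty=\max_{x\in[-1,1]}|f_n(x)|.
\]
The largest values of $\nm{f_n}_\infty$ were found by Salem and Zygmund \cite{SZ}: the upper limit of $\nm{f_n}_\infty/\sqrt{2n\log\log n}$ is almost surely $1$. They, and later Erd\H os \cite{Erd}, asked about the smallest values.

Letwin and Sawhney \cite{LS} showed that these are governed by
\[
F(\delta)=\PP\Big(\sup_{t\ge0}|Y(t)|\le\delta\Big),\qquad Y(t)=\int_0^1e^{-ut}\,dB_u,
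\]
where $B$ is a standard Brownian motion. Their main theorem is that, almost surely,
\begin{equation}\label{eq:LS}
\liminf_{n\to\infty}\frac{\nm{f_n}_\infty}{\sqrt n\,b_n}=1,\qquad b_n=F^{-1}\big((\log n)^{-1/2}\big).
\end{equation}
Sharpening an estimate of Gao, Li, and Wellner \cite{GLW}, they also proved that $\log F(\delta)=-\frac{2}{3\pi^2}L^3+O(L^{5/2}\sqrt{\log L})$, where $L=\log(1/\delta)$. In terms of
\[
s_n=\Big(\frac{3\pi^2}{4}\log\log n\Big)^{1/3},
\]
this identifies $b_n$ with $e^{-s_n}$ up to the unbounded factor $\exp(O(\sqrt{s_n\log s_n}))$.

Two questions remain: exactly which functions does $\nm{f_n}_\infty$ fall below infinitely often, and how large is the envelope? We answer the first by an analogue of Chung's test \cite{Chung} for the maximum of a random walk.

\begin{theorem}\label{thm:test}
Let $\varphi\colon\mathbb N\to(0,\infty)$ be nonincreasing. Then
\[
\PP\big(\nm{f_n}_\infty\le\sqrt n\,\varphi(n)\text{ for infinitely many }n\big)
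\]
equals $0$ or $1$ according as the series
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac{F(\varphi(n))^2}{n\,\varphi(n)^2}
\end{equation}
converges or diverges.
\end{theorem}

The answer to the second question involves a geometric constant. For odd $d$, let $\mc B_d\subset[-1,1]^d$ be the set of vectors $(g(j/d))_{0\le j<d}$, where $g$ ranges over the real $1$-periodic trigonometric polynomials of degree at most $(d-1)/2$ with $\sup_\R|g|\le1$. Put $v_d=\operatorname{vol}(\mc B_d)^{1/d}$.

\begin{theorem}\label{thm:lil}
The limit $v=\lim_{d\to\infty}v_d$ exists and lies in $[2/e,2]$. With $\kappa=\sqrt{8\pi e}/v$, almost surely
\[
\liminf_{n\to\infty}\frac{\nm{f_n}_\infty}{\sqrt n\,e^{-s_n}}=\kappa.
\]
\end{theorem}

In particular, the envelope contains no further power of $\log\log n$. Theorem \ref{thm:lil} comes from inserting the following estimate in the test.

\begin{theorem}\label{thm:ball}
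As $\delta\downarrow0$,
\[
\log F(\delta)=-\frac{2}{3\pi^2}\log^3(\kappa/\delta)+o\big(\log^2(1/\delta)\big).
\]
\end{theorem}

The test also gives the exact rate in \eqref{eq:LS}.

\begin{corollary}\label{cor:rate}
Almost surely,
\[
\liminf_{n\to\infty}s_n\Big(\frac{\nm{f_n}_\infty}{\sqrt n\,b_n}-1\Big)=-\frac{\pi^2}{2}.
\]
\end{corollary}

We do not obtain a closed form for $v$. Evaluating it is the periodic version of the volume problem behind Shannon's peak-limited band-limited channel \cite{Sha}; see Peleg and Shamai \cite{PS} for a numerical study.

\subsection{Notation and standard tools}
The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute unless a subscript indicates otherwise. We always write $L=\log(1/\delta)$ and take $\delta$ sufficiently small. For functions other than $f_n$, the norm $\nm{\cdot}_\infty$ is taken over the whole domain. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-i\xi x}\,dx$.

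We use four facts about centered Gaussian measures.
\begin{itemize}
\item They are log-concave \cite{Bor}.
\item Translating a symmetric convex set cannot increase its measure (Anderson's inequality, a consequence of log-concavity).
\item Closed symmetric convex sets are positively correlated (the correlation inequality \cite{Roy}).
\item By the Cameron--Martin formula, if $\mc K$ is symmetric and $h(t)=\int_0^1e^{-ut}g(u)\,du$, then
\begin{equation}\label{eq:CM}
\PP(Y\in\mc K+h)\ge e^{-\nm g_2^2/2}\,\PP(Y\in\mc K).
\end{equation}
\end{itemize}

\subsection{Outline of the argument}
Section \ref{sec:ball} proves Theorem \ref{thm:ball}. As in \cite{LS}, we compare with an $L^2$ problem, but we cannot afford to lose even a constant factor in $\delta$. We therefore tilt the Gaussian measure by a squared $L^2$ norm. In the variable $\log t$, the tilted process is close to a string of independent Gaussian trigonometric polynomials, and this produces $v$. The error is removed with the correlation inequality, a device going back to Li \cite{Li}; see also \cite{FFM} on the stability of ball exponents. The normalizing constant of the tilt is a Fredholm determinant, evaluated in Appendix \ref{app}. It contains a boundary term similar to the one in Kac's formula \cite{Kac}. At this precision the cutoff $u\le1$ in the definition of $Y$ matters, so we do not pass to the stationary process used in \cite{LS}.

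Section \ref{sec:couple} replaces $f_n$ by two independent Gaussian processes, following \cite{LS}. To prove Theorem \ref{thm:test}, we must then measure how their visits to a ball of radius $\delta$ cluster. Over a short time, each process moves essentially along the single direction $e^{-t}$, so the pair moves like a planar Brownian motion. Section \ref{sec:barrier} shows that the room available in that direction is of order $\delta/\sqrt L$, by covering and packing arguments in the spirit of Kuelbs and Li \cite{KL}. The familiar logarithm in planar occupation times (compare \cite{Spi}) then gives a cluster the expected duration $(\delta^2/L)\cdot L=\delta^2$. This explains the denominator in \eqref{eq:series}, and Section \ref{sec:test} makes the argument rigorous. Tests phrased through a small-ball function appear in Talagrand's work on fractional Brownian motion \cite{Tal}.

\section{Second-order small-ball asymptotics}\label{sec:ball}

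\subsection{First reductions}
We start with Shannon's filtering bound \cite{Sha}, in periodic form.

\begin{lemma}\label{lem:vd}
For every odd $d$ we have $2/e\le v_d\le2$.
\end{lemma}
\begin{proof}
The upper bound holds because $\mc B_d\subset[-1,1]^d$. Write $d=2p+1$. Discrete convolution with the nonnegative Fej\'er kernel of degree $p$ maps $[-1,1]^d$ into $\mc B_d$. Its eigenvalues are $1-|j|/(p+1)$ for $|j|\le p$, so its determinant is $(p!/(p+1)^p)^2\ge e^{-2p}$.
\end{proof}

The process $Y^\circ(t)=Y(t)-B_1(1-e^{-t})/t$ is independent of $B_1$. Put $U(s)=Y^\circ(e^s)$ for $s\in\R$, and $F^\circ(\delta)=\PP(\nm U_\infty\le\delta)$. Independence and Anderson's inequality give
\begin{equation}\label{eq:bridge}
\delta^2F^\circ(\delta-\delta^2)\ll F(\delta)\le F^\circ(\delta).
\end{equation}
It is therefore enough to prove Theorem \ref{thm:ball} for $F^\circ$.

If $\bar f(u)=u^{-1}\int_0^uf$, then $(u\bar f^2)'=2f\bar f-\bar f^2$, and so $\int_0^1(\bar f-f)^2=\int_0^1f^2-(\int_0^1f)^2$. Polarizing this identity and applying it to the functions $e^{-ut}$, we see that $U$ has the same covariance, and hence the same law, as
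\[
\int_0^\infty K(s-x)e^{-x/2}\,dB_x,\qquad K(s)=e^{-s}\int_0^{e^s}ye^{-y}\,dy.
\]
Since $K(s)\ll e^{-|s|}$, we have $\E U(s)^2\ll e^{-|s|}$. By Fubini's theorem,
\begin{equation}\label{eq:m}
m(\xi):=\widehat K(\xi)=\frac{\Gamma(1-i\xi)}{1+i\xi},\qquad |m(\xi)|^2=\frac{\pi\xi}{(1+\xi^2)\sinh\pi\xi}.
\end{equation}
Define $A\colon L^2(0,\infty)\to L^2(\R)$ by $Ah=K*(e^{-x/2}h\one_{x>0})$. The covariance operator of $U$ is the trace-class operator $T=AA^*$. For $r=e^\ell$, set
\[
R=rT(1+rT)^{-1},\qquad D(\ell)=\log\det(1+rT).
\]
Then $0\le R\le1$ and $D'(\ell)=\Tr R$. Completing the square gives
\begin{equation}\label{eq:var}
\langle(1-R)f,f\rangle=\min_h\big(\nm{f-Ah}_2^2+r^{-1}\nm h_2^2\big).
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:det}
As $\ell\to\infty$,
\[
\Tr R=\frac{\ell^2}{2\pi^2}+\frac{\ell}{\pi^2}\log\frac{4\pi^2e}{\ell}+o(\ell),\qquad
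D(\ell)=\frac{\ell^3}{6\pi^2}+\frac{\ell^2}{2\pi^2}\log\frac{4\pi^2e^{3/2}}{\ell}+o(\ell^2).
\]
\end{lemma}

Let $V$ be a centered Gaussian process on $\R$ with covariance operator $R/\ell$.

\begin{lemma}\label{lem:tilt}
Fix $a\in(0,1)$, and let $\ell\sim2L$ be the large solution of $\delta^2e^\ell=a^2\ell$. If $\delta$ is small in terms of $a$, then
\[
\log F^\circ(\delta)=-\tfrac12D(\ell)+\log\PP(\nm V_\infty\le a)+O(a^2\ell^2).
\]
\end{lemma}
\begin{proof}
Under the probability measure with density $\exp(\frac12D(\ell)-\frac r2\nm U_2^2)$, the process $\sqrt{r/\ell}\,U$ has the law of $V$. In particular, $V$ has smooth paths. The density is at most $e^{D(\ell)/2}$, which gives the lower bound.

By Markov's inequality, the event $\int_{|s|>2\ell}U^2\le\delta^2$ has probability at least $1/2$. By the correlation inequality, its intersection with $\{\nm U_\infty\le\delta\}$ has probability at least $F^\circ(\delta)/2$. On this intersection, $r\nm U_2^2\le(4\ell+1)r\delta^2\le5a^2\ell^2$. This gives the upper bound.
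\end{proof}

The next lemma will let us discard a process which is smooth and small on average.

\begin{lemma}\label{lem:error}
Partition $\R$ into intervals of length at least $1/\ell$, and let $Z$ be a centered Gaussian process which is smooth on each of them, up to the endpoints. Put $\mc E_j=\ell^{1-2j}\,\E\int|Z^{(j)}|^2$, with derivatives taken piecewise. Then, for $\eta>0$,
\[
\PP(\nm Z_\infty\le\eta)\ge\exp\Big(-O\big(\eta^{-2}\sqrt{\mc E_0(\mc E_0+\mc E_4)}\big)\Big).
\]
\end{lemma}
\begin{proof}
By rescaling and subdividing, we may assume that $\ell=1$ and that all lengths lie in $[1,2]$. On one interval $I$, let $z_0,z_1$ be the endpoint values of $Z$, and let $(c_j)_{j\ge1}$ be the sine coefficients of $Z$ minus its affine interpolant. Parseval's identity and the Sobolev and interpolation inequalities give
\[
z_0^2+z_1^2+\sum_jj^4c_j^2\ll\int_I\big(Z^2+|Z''|^2\big)\ll\Big(\int_IZ^2\Big)^{1/2}\Big(\int_I\big(Z^2+|Z^{(4)}|^2\big)\Big)^{1/2}.
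\]
If $|z_0|$, $|z_1|$ and all $j^2|c_j|$ are at most $\eta/3$, then $|Z|\le\eta$ on $I$. Every centered Gaussian variable $X$ satisfies $\PP(|X|\le\eta/3)\ge\exp(-O(\eta^{-2}\E X^2))$. Apply the correlation inequality to all these constraints on all intervals, and then use Cauchy--Schwarz.
\end{proof}

\subsection{Passing to trigonometric polynomials}
We first show that $R$ acts almost as the identity on the wave packets
\[
\gamma_{y,\omega}(s)=\pi^{-1/4}e^{-(s-y)^2/2+i\omega s}
\]
which lie well inside the triangle $\{y>0,\ y+\pi|\omega|<\ell\}$.

\begin{lemma}\label{lem:packet}
Let $\epsilon\in(0,1)$ and $\ell\ge1$. If $y\ge\epsilon\ell/2$ and $y+\pi|\omega|\le(1-\epsilon/2)\ell$, then
\[
\langle(1-R)\gamma_{y,\omega},\gamma_{y,\omega}\rangle\ll_\epsilon e^{-\epsilon\ell/4}.
\]
\end{lemma}
\begin{proof}
Define $f$ by $\widehat f=\widehat\gamma_{y,\omega}/m$, so that $K*f=\gamma_{y,\omega}$. Put $c=2/\epsilon$. The function $1/m$ is entire, and Stirling's formula gives $|1/m(\xi)|\ll_\epsilon(1+|\xi|)^{c+1}e^{\pi|\Re\xi|/2}$ for $|\Im\xi|\le c$. Moving the Fourier inversion integral to $\Im\xi=\pm c$, we obtain
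\[
|f(x)|\ll_\epsilon\ell^{c+1}e^{\pi|\omega|/2-c|x-y|}.
\]
Take $h=e^{x/2}f\one_{x>0}$ in \eqref{eq:var}. Then $r^{-1}\nm h_2^2\ll_\epsilon\ell^{2c+2}e^{\pi|\omega|+y-\ell}\le\ell^{2c+2}e^{-\epsilon\ell/2}$, while
\[
\nm{\gamma_{y,\omega}-Ah}_2^2\le\nm K_1^2\nm{f\one_{x<0}}_2^2\ll_\epsilon\ell^{2c+2}e^{\ell-2cy}\le\ell^{2c+2}e^{-\ell}.\qedhere
\]
\end{proof}

For the rest of this section, fix a large odd $d$ and set
\[
\epsilon=d^{-1/2},\qquad a=d^{-1/24}.
\]
We take $\ell$ large in terms of $d$; implied constants do not depend on $d$. Starting from $y_0=\epsilon\ell$, and continuing as long as $x_j\ge\epsilon$, define
\[
x_j=1-\epsilon-\frac{y_j}{\ell},\qquad y_{j+1}=y_j+\frac{\pi^2d}{\ell x_j},\qquad I_j=[y_j,y_{j+1}).
\]
Since $d=\pi^{-2}\ell^2x_j(x_j-x_{j+1})$, every fixed continuous $g$ on $(0,1]$ satisfies
\begin{equation}\label{eq:riemann}
d\sum_jg(x_j)=\frac{\ell^2}{\pi^2}\Big(\int_\epsilon^{1-2\epsilon}xg(x)\,dx+o(1)\Big).
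\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of the orthonormal functions
\[
e_{j,k}(s)=|I_j|^{-1/2}\one_{I_j}(s)e^{2\pi ik(s-y_j)/|I_j|},\qquad|k|<d/2.
\]
It preserves real functions. By \eqref{eq:riemann} and Lemma \ref{lem:det}, both $\Tr\Pi$ and $\Tr R$ equal $(\frac1{2\pi^2}+O(\epsilon))\ell^2$.

\begin{lemma}\label{lem:HS}
In the Hilbert--Schmidt norm, $\nm{R^{1/2}-\Pi}_{\mathrm{HS}}^2\ll\epsilon\ell^2$.
\end{lemma}
\begin{proof}
Let $f=e_{j,k}$. The map $f\mapsto\langle f,\gamma_{y,\omega}\rangle$ is an isometry into $L^2(dy\,d\omega/2\pi)$, so
\[
f=\frac1{2\pi}\iint\langle f,\gamma_{y,\omega}\rangle\gamma_{y,\omega}\,dy\,d\omega.
\]
Write $f=f_1+f_2$, where $f_1$ is the integral over the rectangle
\[
\Omega=\{|y-y_j|\le\epsilon\ell/2,\ \pi|\omega|\le\ell x_j\}.
\]
Lemma \ref{lem:packet} applies throughout $\Omega$, and therefore $\nm{(1-R)^{1/2}f_1}_2=o(1)$.

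Moreover, $\nm{f_2}_2^2$ is at most the mass outside $\Omega$ of the probability density $|\langle f,\gamma_{y,\omega}\rangle|^2/2\pi$. The marginals of this density are $|f|^2$ and $|\widehat f|^2/2\pi$, each convolved with a Gaussian of variance $1/2$. The constraint on $y$ thus fails on a set of mass $o(1)$. The frequency $\xi_0=2\pi k/|I_j|$ is at distance $\pi(d-2|k|)/|I_j|\to\infty$ from the ends of the allowed range of $\omega$, and $|\widehat f(\xi)|^2\le4|I_j|^{-1}(\xi-\xi_0)^{-2}$. Hence $\nm{f_2}_2^2\ll(d-2|k|)^{-1}+o(1)$. These estimates are uniform in $j$ and $k$, so
\[
\langle(1-R)e_{j,k},e_{j,k}\rangle\ll(d-2|k|)^{-1}.
\]
There are $O(\ell^2/d)$ intervals, and so $\Tr(\Pi(1-R))\ll\ell^2(\log d)/d\ll\epsilon\ell^2$. Finally, $R^{1/2}\ge R$ gives
\[
\nm{R^{1/2}-\Pi}_{\mathrm{HS}}^2\le\Tr R-\Tr\Pi+2\Tr(\Pi(1-R))\ll\epsilon\ell^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:V}
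If $\ell$ is large in terms of $d$, then
\begin{equation}\label{eq:V}
\log\PP(\nm V_\infty\le a)=\frac{\ell^2}{4\pi^2}\log\frac{\pi\sqrt e\,v_d^2a^2}{2}+O(a\ell^2).
\end{equation}
\end{proposition}
\begin{proof}
Using a single white noise $\zeta$ on $\R$, put $V=\ell^{-1/2}R^{1/2}\zeta$, $\widetilde V=\ell^{-1/2}\Pi\zeta$ and $Z=V-\widetilde V$. We apply Lemma \ref{lem:error} to $Z$, with the intervals $I_j$ and the two remaining half-lines. Lemma \ref{lem:HS} says that $\mc E_0\ll\epsilon\ell^2$.

On each $I_j$, the frequencies of $\widetilde V$ are at most $\ell$, so $\ell^{-7}\E\int|\widetilde V^{(4)}|^2\le\Tr\Pi$. Since $R\le rT$ and $\E|\widehat U(\xi)|^2=|m(\xi)|^2$, splitting at frequency $\ell$ gives
\[
\ell^{-7}\,\E\int|V^{(4)}|^2\le\Tr R+r\ell^{-8}\int_{|\xi|>\ell}\xi^8|m(\xi)|^2\,d\xi\ll\ell^2.
\]
Thus $\mc E_4\ll\ell^2$. As $\sqrt\epsilon=a^6$, we conclude that $\PP(\nm Z_\infty\le a^2)\ge e^{-O(a^2\ell^2)}$. Two applications of the correlation inequality now give
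\begin{equation}\label{eq:sandwich}
e^{-O(a^2\ell^2)}\PP(\nm{\widetilde V}_\infty\le a-a^2)\le\PP(\nm V_\infty\le a)\le e^{O(a^2\ell^2)}\PP(\nm{\widetilde V}_\infty\le a+a^2).
\end{equation}

Let $a'=a\pm a^2$. The restrictions of $\widetilde V$ to the intervals $I_j$ are independent trigonometric polynomials. The values at $d$ equally spaced points of $I_j$ are independent with variance $d/(\ell|I_j|)=x_j/\pi^2$. We have $|\widetilde V|\le a'$ on $I_j$ exactly when this vector lies in $a'\mc B_d\subset[-a',a']^d$. Estimating the Gaussian density on this cube, we find
\[
\log\PP(\nm{\widetilde V}_\infty\le a')=d\sum_j\Big(\frac12\log\frac{\pi v_d^2a'^2}{2x_j}+O\Big(\frac{a^2}{x_j}\Big)\Big).
\]
By \eqref{eq:riemann}, Lemma \ref{lem:vd} and $\int_0^1x\log x\,dx=-1/4$, this equals the right side of \eqref{eq:V}. Now use \eqref{eq:sandwich}.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm:ball}}
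Take $\ell$ as in Lemma \ref{lem:tilt}, so that $\log(a^2\ell)=\ell-2L=O_d(\log L)$. Lemmas \ref{lem:det} and \ref{lem:tilt} and Proposition \ref{prop:V} give, for $\delta$ small in terms of $d$,
\begin{align*}
\log F^\circ(\delta)&=-\frac{\ell^3}{12\pi^2}+\frac{\ell^2}{4\pi^2}\Big(\ell-2L+\log\frac{v_d^2}{8\pi e}\Big)+O(a\ell^2)\\
&=-\frac{2L^3}{3\pi^2}+\frac{L^2}{\pi^2}\log\frac{v_d^2}{8\pi e}+O(d^{-1/24}L^2).
\end{align*}
The upper and lower limits of $L^{-2}(\log F^\circ(\delta)+\frac{2}{3\pi^2}L^3)$ do not depend on $d$, and both lie within $O(d^{-1/24})$ of $\pi^{-2}\log(v_d^2/(8\pi e))$. They therefore coincide, and $v_d$ converges to some $v$, which lies in $[2/e,2]$ by Lemma \ref{lem:vd}. Their common value is $-2\pi^{-2}\log\kappa$. Together with \eqref{eq:bridge}, this proves Theorem \ref{thm:ball} and the first assertion of Theorem \ref{thm:lil}.\qed

\section{A Gaussian model for all degrees at once}\label{sec:couple}
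For $\tau>0$, let
\begin{equation}\label{eq:parts}
Y_\tau(t)=\int_0^\tau e^{-ut}\,dB_u=e^{-\tau t}B_\tau+t\int_0^\tau e^{-ut}B_u\,du.
\end{equation}
Thus $Y_1=Y$, and $\tau\mapsto Y_\tau$ is continuous with values in $C_0[0,\infty)$. For $c>0$, the two-parameter processes $Y_{c\tau}(t)$ and $\sqrt c\,Y_\tau(ct)$ have the same law. Define $Y^\pm_\tau$ in the same way from independent Brownian motions $B^\pm$, and put
\[
M(\tau)=\max\big(\nm{Y_\tau^+}_\infty,\nm{Y_\tau^-}_\infty\big).
\]
The following is an almost sure version of the coupling in \cite[Section 3]{LS}.

\begin{lemma}\label{lem:couple}
There is a coupling under which, almost surely, $\nm{f_{\lfloor\tau\rfloor}}_\infty=M(\tau)+O(\log\tau)$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
By \cite{KMT}, a simple random walk can be coupled with a Brownian motion so that their difference at time $u$ is almost surely $O(\log u)$ as $u\to\infty$. Do this independently for the even and the odd coefficients, obtaining $B^e$ and $B^o$. Then $B^\pm_u=B^e_{u/2}\pm B^o_{u/2}$ are independent standard Brownian motions, and
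\[
S^\pm_u:=\sum_{0\le k\le u}(\pm1)^k\varepsilon_k=B_u^\pm+O(\log u).
\]
The value $f_{\lfloor\tau\rfloor}(\pm e^{-t})$ is the right side of \eqref{eq:parts} with $S^\pm$ in place of $B$. Since $e^{-\tau t}+t\int_0^\tau e^{-ut}\,du=1$, the lemma follows.
\end{proof}

\section{Quantitative continuity under a change of barrier}\label{sec:barrier}
We need to know how the small-ball probability reacts when the barrier is moved only for bounded $t$. Fix a small $\delta$, and for $\beta\in C[0,\infty]$ define
\[
\Phi(\beta)=\log\PP\big(|Y(t)|\le\delta(1+\beta(t))\text{ for all }t\ge0\big)-\log F(\delta).
\]
The functional $\Phi$ is nondecreasing, concave by log-concavity, and bounded on $\{\nm\beta_\infty\le1/2\}$. It therefore has a supergradient at $0$, which is a positive functional. In other words, there is a finite positive measure $\mu$ on $[0,\infty]$ such that
\begin{equation}\label{eq:super}
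\Phi(\beta)\le\int\beta\,d\mu\qquad\text{for all }\beta\in C[0,\infty].
\end{equation}

\begin{proposition}\label{prop:mu}
There is an absolute constant $t_0$ such that, for all small $\delta$:
\begin{enumerate}
\item[(i)] $\mu([0,\infty])\ll L^2$;
\item[(ii)] $\mu([0,x])\ll\sqrt{Lx}$ for $1\le x\le L/32$;
\item[(iii)] $\mu([0,t_0])\gg\sqrt L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $\beta=-1/2$ in \eqref{eq:super}, and note that $\log(F(\delta)/F(\delta/2))\ll L^2$ by Theorem \ref{thm:ball}.

(ii) By the correlation inequality, the event $\{\nm Y_\infty\le\delta,\ \max_{[0,1]}|B|\le2\}$ has probability at least $F(\delta)/2$. On this event, \eqref{eq:parts} gives $|Y(z)|\le2e^{2|z|}$ for complex $z$. The entire function $G(w)=Y(w^2)/\delta$ then satisfies $|G|\le1$ on $\R$, and $\log|G(w)|\le4L$ for $|w|\le\sqrt L$. The two-constants theorem in the upper and lower half-discs yields
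\[
\log|G(w)|\le C\sqrt L\,|\Im w|\qquad(|w|\le\sqrt L/2).
\]
By Cauchy's estimate, $|G'|\ll\sqrt L$ on $[0,\sqrt{2x}]$.

Functions on $[0,\sqrt{2x}]$ which are bounded by $1$ and obey this derivative bound can be covered by $e^{O(\sqrt{Lx})}$ uniform balls of radius $1/2$. Hence there is a function $g$ such that $Y$ lies in the convex set
\[
\mc K_g=\{y:\nm y_\infty\le\delta,\ |y-g|\le\delta/2\text{ on }[0,2x]\}
\]
with probability at least $F(\delta)e^{-O(\sqrt{Lx})}$. The same holds for $\mc K_{-g}$ by symmetry, and hence for $\mc K_0\supset\frac12(\mc K_g+\mc K_{-g})$ by log-concavity. Choose $\beta$ with values in $[-1/2,0]$, equal to $-1/2$ on $[0,x]$ and to $0$ on $[2x,\infty]$. Then $-O(\sqrt{Lx})\le\Phi(\beta)\le-\frac12\mu([0,x])$.

(iii) We fit many disjoint translates of $\mc K=\{\nm y_\infty\le\delta\}$ under a slightly larger barrier. Let $k=\lfloor L/2\rfloor$, $J=\lfloor\sqrt k/13\rfloor$ and $\theta_j=2\pi j/k$. The Fej\'er kernel
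\[
\phi(\theta)=\Big(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Big)^2
\]
satisfies $\phi(0)=1$ and $\sum_{j\bmod k}\phi(\theta-\theta_j)=1$. For $\sigma\in\{-1,1\}^J$, define a polynomial $q_\sigma$ of degree less than $k$ by
\[
q_\sigma\big(16k\sin^2(\theta/2)\big)=\sum_{j=1}^J\sigma_j\big(\phi(\theta-\theta_j)+\phi(\theta+\theta_j)\big).
\]
Then $|q_\sigma|\le1$ on $[0,16k]$, and $q_\sigma=\sigma_j$ at the point $16k\sin^2(\pi j/k)\in[0,1]$. The Chebyshev and Bernstein bounds for a polynomial outside an interval give, for $t\ge0$ and $\xi\in\R$,
\[
|q_\sigma(t)|\le\Big(1+\frac t{4k}\Big)^k,\qquad|q_\sigma(i\xi)|\le\Big(3+\frac{|\xi|}{4k}\Big)^k.
\]

Let $\rho$ be the density of the mean of $2k$ independent uniform variables on $[0,1]$. Its Laplace transform $E(z)=\big(2k(1-e^{-z/(2k)})/z\big)^{2k}$ satisfies
\[
e^{-t}\le E(t)\le\Big(1+\frac t{4k}\Big)^{-2k},\qquad|E(i\xi)|\le\min\Big(1,\frac{4k}{|\xi|}\Big)^{2k};
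\]
here we used $(1-e^{-x})/x\le(1+x/2)^{-1}$. Put $h_\sigma=3\delta q_\sigma E$. Since $\rho\in C^{2k-2}(\R)$, this is the Laplace transform of $g_\sigma=3\delta q_\sigma(d/du)\rho$, which is supported on $[0,1]$. Plancherel's theorem gives $\nm{g_\sigma}_2\ll\delta\sqrt k\,4^k=o(1)$. Also,
\[
|h_\sigma(t)|\le3\delta(1+t/8)^{-2},\qquad\nm{h_\sigma-h_{\sigma'}}_\infty\ge6\delta/e>2\delta\quad(\sigma\ne\sigma').
\]
The $2^J$ sets $\mc K+h_\sigma$ are therefore disjoint, and they lie under the barrier given by $\beta(t)=3(1+t/8)^{-2}$. By \eqref{eq:CM} and \eqref{eq:super},
\[
\int\beta\,d\mu\ge J\log2-o(1)\gg\sqrt L.
\]
By (i), (ii) and a dyadic decomposition, the range $t>t_0$ contributes $O(t_0^{-3/2}\sqrt L+1)$ to this integral. Taking $t_0$ large proves (iii).
\end{proof}

From now on we write $H(\delta)=F(\delta)^2/\delta^2$.

\begin{corollary}\label{cor:cont}
For small $\delta$, we have $\Phi(L^{-2}+L^{-1/2}e^{-t})\ll1$, and in particular $F(\delta(1+L^{-2}))\ll F(\delta)$. Moreover, $H$ is nondecreasing near $0$.
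\end{corollary}
\begin{proof}
Parts (i) and (ii) give $\int e^{-t}\,d\mu\ll\sqrt L$, so the first claim follows from \eqref{eq:super} and (i). By (iii), the mass of $\mu$ is at least $2$. Hence $F((1-x)\delta)\le e^{-2x}F(\delta)\le(1-x)F(\delta)$ for $0\le x\le1/2$.
\end{proof}

\section{Proving the integral test}\label{sec:test}
For fixed $c>0$, Theorem \ref{thm:ball} gives
\begin{equation}\label{eq:H}
H(ce^{-s_n})=\frac1{\log n}\exp\Big(\Big(\frac4{\pi^2}\log\frac c\kappa+o(1)\Big)s_n^2\Big).
\end{equation}
Note that $\sum_ne^{-\eta s_n}/(n\log n)<\infty$ for every $\eta>0$. Thus $\sum_nH(ce^{-s_n})/n$ converges for $c<\kappa$ and diverges for $c>\kappa$.

\subsection{The convergent case}
We bound the probability of a visit to the ball by comparing occupation times.

\begin{lemma}\label{lem:hit}
For small $\delta$,
\[
\PP\big(M(\tau)\le\delta\sqrt\tau\text{ for some }\tau\in[1,2]\big)\ll H(\delta).
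\]
\end{lemma}
\begin{proof}
Let $\tau_0$ be the first time $\tau\ge1$ with $M(\tau)\le\delta\sqrt\tau$. Let $\mc G_\tau$ be the event that, for both signs and all $t\ge0$,
\[
|Y_\tau^\pm(t)|\le\delta\sqrt\tau\,\big(1+L^{-2}+L^{-1/2}e^{-\tau t}\big).
\]
By scaling and Corollary \ref{cor:cont}, $\PP(\mc G_\tau)\ll F(\delta)^2$.

Suppose that $\tau_0\le2$ and $\tau=\tau_0+\Delta$, with $\delta^2\le\Delta\le\delta^{3/2}$. Integration by parts and $te^{-t}\le1$ give
\[
|Y^\pm_\tau(t)-Y^\pm_{\tau_0}(t)|\le e^{-\tau t}|B^\pm_\tau-B^\pm_{\tau_0}|+\Delta\max_{\tau_0\le u\le\tau}|B^\pm_u-B^\pm_{\tau_0}|.
\]
So $\mc G_\tau$ holds if both increments are at most $\delta/\sqrt L$ in absolute value and both maxima are at most $1$. The latter condition fails with probability $O(e^{-1/(2\Delta)})$. By the strong Markov property, $\mc G_{\tau_0+\Delta}$ therefore has conditional probability $\gg\delta^2/(L\Delta)$. It follows that
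\[
F(\delta)^2\gg\E\int_1^3\one_{\mc G_\tau}\,d\tau\gg\PP(\tau_0\le2)\int_{\delta^2}^{\delta^{3/2}}\frac{\delta^2}{L\Delta}\,d\Delta=\frac{\delta^2}2\,\PP(\tau_0\le2).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:conv}
If \eqref{eq:series} converges, then almost surely $\nm{f_n}_\infty>\sqrt n\,\varphi(n)$ for all large $n$.
\end{proposition}
\begin{proof}
Convergence forces $\varphi(n)\to0$. By \eqref{eq:H}, we may replace $\varphi(n)$ by $\max(\varphi(n),\frac\kappa2e^{-s_n})$ for large $n$. Put $\delta_j=\varphi(2^j)$. Corollary \ref{cor:cont} and Cauchy condensation give $\sum_jH(\delta_j+\delta_j^2)<\infty$. By Lemma \ref{lem:hit}, scaling and the Borel--Cantelli lemma, almost surely
\[
M(n)>(\delta_j+\delta_j^2)\sqrt n\qquad(2^j\le n\le2^{j+1})
\]
for all large $j$. In this range $\delta_j\ge\varphi(n)$ and $\delta_j^2\sqrt n\ge n^{1/2-o(1)}$, so Lemma \ref{lem:couple} finishes the proof.
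\end{proof}

\subsection{The divergent case}
Here we use the second moment method, which requires bounds for
\[
Q(\sigma;\delta,\delta')=\PP\big(M(1)\le\delta,\ M(\sigma)\le\delta'\sqrt\sigma\big).
\]

\begin{lemma}\label{lem:two}
For small $\delta$ and $\delta'$,
\begin{gather}
\int_1^{\delta^{-4}}Q(\sigma;\delta,\delta)\,\frac{d\sigma}\sigma\ll\delta^2F(\delta)^2,\label{eq:near}\\
Q(\sigma;\delta,\delta')\ll F(\delta)^2F(\delta')^2\qquad\text{if }\sigma\ge(\delta')^{-3}.\label{eq:far}
\end{gather}
\end{lemma}
\begin{proof}
We have $Q=F(\delta)^2q^2$, where
\[
q=\PP\big(\nm{Y_\sigma}_\infty\le\delta'\sqrt\sigma\ \big|\ \nm Y_\infty\le\delta\big).
\]
Put $\Delta=\sigma-1$ and $Z=Y_\sigma-Y$, which is independent of $Y$. In the first two ranges below we take $\delta'=\delta$.

\emph{Short times: $\Delta\le L^{-2}$.} Fix $Z$. The two norm constraints force $\nm Z_\infty\le3\delta$ and, pointwise,
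\[
|Y+Z/2|\le\delta(1+L^{-2})-|Z|/2.
\]
Anderson's inequality removes the shift $Z/2$. Then \eqref{eq:super} and Proposition \ref{prop:mu}(i) give
\[
q\ll\E\Big[\exp\Big(-\frac1{2\delta}\Big|\int Z\,d\mu\Big|\Big)\one_{\nm Z_\infty\le3\delta}\Big].
\]
Write $Z=Xz+Z^\circ$, where $X=Z(0)=B_\sigma-B_1$ and $z(t)=\Delta^{-1}\int_1^\sigma e^{-ut}\,du$. Then $Z^\circ$ is independent of $X$, and $Z^\circ(1)$ has variance $\asymp\Delta^3$. Since $e^{-2t}\le z(t)\le1$, the indicator is at most $\one_{|Z^\circ(1)|\le6\delta}$, and $\int z\,d\mu\gg\sqrt L$ by Proposition \ref{prop:mu}(iii). Integrating first over $X$ and then over $Z^\circ$, we obtain
\[
q\ll\min\Big(1,\frac\delta{\sqrt{L\Delta}}\Big)\min\Big(1,\frac\delta{\Delta^{3/2}}\Big).
\]
Consequently,
\[
\int_0^{L^{-2}}q^2\,d\Delta\ll\delta^2+\int_{\delta^2}^{\delta^{2/3}}\frac{\delta^2}{L\Delta}\,d\Delta+\int_{\delta^{2/3}}^\infty\frac{\delta^4}{L\Delta^4}\,d\Delta\ll\delta^2.
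\]

\emph{Intermediate times: $1+L^{-2}\le\sigma\le\delta^{-4}$.} Here $q\le\PP(\nm Z_\infty\le2\delta\sqrt\sigma)$. The process $\sigma^{-1/2}Z(t/\sigma)$ has the law of $\int_{1/\sigma}^1e^{-ut}\,dB_u$. The covariance matrix of its values at $t=0$ and $t=1$ has determinant $\asymp(1-1/\sigma)^4\gg L^{-8}$. Hence $q\ll\delta^2L^4$, and this range contributes $O(\delta^4L^9)$ to $\int q^2\,d\sigma/\sigma$. This proves \eqref{eq:near}.

\emph{Long times: $\sigma\ge(\delta')^{-3}$.} Using the independence of $Y$ and $Z$ twice, we get
\[
F(1)\,q\le F(1)\,\PP(\nm Z_\infty\le\delta'\sqrt\sigma+1)\le\PP(\nm{Y_\sigma}_\infty\le\delta'\sqrt\sigma+2)\le F\big(\delta'+2(\delta')^{3/2}\big).
\]
The right side is $O(F(\delta'))$ by Corollary \ref{cor:cont}, which proves \eqref{eq:far}.
\end{proof}

\begin{proposition}\label{prop:div}
If \eqref{eq:series} diverges, then almost surely
\begin{equation}\label{eq:tail}
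\liminf_{n\to\infty}\big(\nm{f_n}_\infty-\sqrt n\,\varphi(n)\big)=-\infty.
\end{equation}
\end{proposition}
\begin{proof}
For large $n$, let $\varphi_1(n)=\min(\varphi(n),2\kappa e^{-s_n})$. If the series for $\varphi_1$ converged, then $H(\varphi_1(n))\log n$ would be bounded, by monotonicity. By \eqref{eq:H}, we would then have $\varphi_1=\varphi$ eventually, a contradiction. So we may assume that $\varphi(n)\le2\kappa e^{-s_n}$ for large $n$.

Fix a large $n_0$. Let $\mc S$ be the union of the intervals $[n,n+1)$ over those $n\ge n_0$ with $\varphi(n)\ge\frac\kappa2e^{-s_n}$. By \eqref{eq:H} and the monotonicity of $H$, the omitted indices make a finite contribution to \eqref{eq:series}. For $\tau\in\mc S$, put
\[
\delta_\tau=\varphi(\lfloor\tau\rfloor)-\varphi(\lfloor\tau\rfloor)^2,\qquad\mc A_\tau=\{M(\tau)\le\delta_\tau\sqrt\tau\}.
\]
Then $\delta_\tau$ is nonincreasing and $\delta_\tau\asymp e^{-s_{\lfloor\tau\rfloor}}$. Corollary \ref{cor:cont} gives $H(\delta_\tau)\gg H(\varphi(\lfloor\tau\rfloor))$. Therefore
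\[
X_N=\int_{\mc S\cap[0,N]}\frac{\one_{\mc A_\tau}}{\delta_\tau^2}\,\frac{d\tau}\tau\qquad\text{satisfies}\qquad\E X_N=\int_{\mc S\cap[0,N]}H(\delta_\tau)\,\frac{d\tau}\tau\to\infty.
\]

For $\tau<\tau'$ in $\mc S$, scaling gives $\PP(\mc A_\tau\cap\mc A_{\tau'})=Q(\tau'/\tau;\delta_\tau,\delta_{\tau'})$. Since $s_{n^2}-s_n\to0$, we have $\delta_{\tau'}\asymp\delta_\tau$ whenever $\tau'\le\tau^2$. This covers the pairs with $\tau'/\tau\le\delta_\tau^{-4}$, so by \eqref{eq:near} these pairs contribute $O(\E X_N)$ to $\E X_N^2$.

Every other pair satisfies $\tau'/\tau\ge\delta_{\tau'}^{-3}$. Indeed, either $\tau'\le\tau^2$ and $\delta_{\tau'}\asymp\delta_\tau$, or else $\tau'/\tau\ge\sqrt{\tau'}$. By \eqref{eq:far}, these pairs contribute $O((\E X_N)^2)$.

By the Paley--Zygmund inequality, the increasing sequence $X_N$ is unbounded with positive probability. On that event, $\mc A_\tau$ occurs for arbitrarily large $\tau\in\mc S$. For $n=\lfloor\tau\rfloor$, Lemma \ref{lem:couple} then gives
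\[
\nm{f_n}_\infty-\sqrt n\,\varphi(n)\le-\sqrt n\,\varphi(n)^2+O(\log n)\le-n^{1/2-o(1)}.
\]
Thus \eqref{eq:tail} has positive probability. Changing finitely many signs alters $\nm{f_n}_\infty$ by a bounded amount, so \eqref{eq:tail} is a tail event. Kolmogorov's zero--one law completes the proof.
\end{proof}

\subsection{Deducing the main results}
Theorem \ref{thm:test} follows from Propositions \ref{prop:conv} and \ref{prop:div}. Applying it to $\varphi(n)=ce^{-s_n}$ for rational $c\ne\kappa$, and using \eqref{eq:H}, we obtain Theorem \ref{thm:lil}.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
For fixed $x>-1$, Theorem \ref{thm:ball} gives
\[
L^{-2}\log\frac{F((1+x)\delta)}{F(\delta)}\to\frac2{\pi^2}\log(1+x).
\]
The left side is concave in $x$ and vanishes at $0$. It therefore equals $(2/\pi^2+o(1))x$ when $x$ and $\delta$ both tend to $0$; compare \cite[Corollary 4.2]{LS}. Put $L_n=\log(1/b_n)\sim s_n$. For $c>0$, the sequence $\varphi(n)=b_n(1-c/L_n)$ is eventually positive and decreasing, and
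\[
H(\varphi(n))=\frac1{\log n}\exp\Big(\Big(2-\frac{4c}{\pi^2}+o(1)\Big)s_n\Big).
\]
So \eqref{eq:series} converges for $c>\pi^2/2$ and diverges for $c<\pi^2/2$. Apply Theorem \ref{thm:test}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:det}: evaluating the determinant}\label{app}
Since $D'(\ell)=\Tr R$, the formula for $D$ follows by integrating the formula for $\Tr R$. We express this trace as the value of an extremal problem, which we then estimate from both sides.

\subsection{An extremal problem}
Let $K_x=K(\cdot-x)$ and $T_y=\int_y^\infty e^{-x}K_x\otimes K_x\,dx$. Then $T_0=T$, and $T_y$ is conjugate to $e^{-y}T$ by a translation. Hence $\log\det(1+rT_y)=D(\ell-y)$. Differentiating at $y=0$ and using \eqref{eq:var}, we find
\[
\Tr R=r\langle(1-R)K,K\rangle=\min_h\big(r\nm{K-Ah}_2^2+\nm h_2^2\big).
\]
Let $\mc H^p$ denote the Hardy spaces of the lower half-plane, and put $W=r|m|^2$. Substituting $g=1-\widehat h$, we obtain
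\begin{equation}\label{eq:extremal}
2\pi\Tr R=\min_{g\in1+\mc H^2}\mc J(g),\qquad\mc J(g)=\int_\R\Big(W(\xi)|g(\xi-\tfrac i2)|^2+|g(\xi)-1|^2\Big)\,d\xi.
\end{equation}

Put $b=\ell/\pi$ and $I=[-b,b]$. By \eqref{eq:m}, $\log W(\xi)=\pi(b-|\xi|)+w(\xi)$, where $w$ does not depend on $\ell$, satisfies $|w'(\xi)|\ll(1+|\xi|)^{-1}$ for $\xi\neq0$, and equals $\log(2\pi/|\xi|)+O(\xi^{-2})$ for $|\xi|\ge1$. Therefore
\[
\int_I\log W=\frac{\ell^2}\pi+\frac{2\ell}\pi\log\frac{2\pi^2e}\ell+O(1),
\]
and it suffices to prove that
\begin{equation}\label{eq:goal}
\min\mc J=\int_I\log W+2b\log2+o(\ell).
\end{equation}

Let $P_t$ denote convolution with the Poisson kernel $t/(\pi(x^2+t^2))$, and let $P=P_{1/2}$. For real $\psi\in L^2\cap L^\infty$, choose $\Psi\in\mc H^2$ with $\Re\Psi=\psi$ on $\R$, and set $g_\psi=e^{-\Psi/2}\in1+\mc H^2$. The function $g_\psi-1+\Psi/2$ is $O_\psi(|\Psi|^2)$, so it belongs to $\mc H^1$ and has integral zero. It follows that
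\begin{equation}\label{eq:outer}
\int|g_\psi-1|^2=\int(e^{-\psi}-1+\psi),\qquad|g_\psi(\xi-\tfrac i2)|^2=e^{-P\psi(\xi)}.
\end{equation}

\subsection{The upper bound}
Let $\Sigma=\{-b,0,b\}$, and let $E$ be the set of points within distance $2\sqrt\ell$ of $\Sigma$. Define
\[
\phi(\xi)=\pi(b-|\xi|)_+,\qquad u=\one_I\cdot(\log W-P\phi),\qquad\psi=\phi+u+(\log\ell)^2\one_E.
\]
On $I$ we have $u=w+\phi-P\phi$. Since $|\phi(\xi)-\phi(\xi+y)|\le\pi\min(|y|,b)$, this gives $u=O(\log\ell)$. Since $\phi'$ is bounded and locally constant off $\Sigma$, we also have $|u'(\xi)|\ll1/\operatorname{dist}(\xi,\Sigma)$. Thus $u-Pu=O(\ell^{-1/2}\log\ell)$ at distance at least $\sqrt\ell$ from $\Sigma$. At the remaining points, $u-Pu=O(\log\ell)$ and $P\one_E\ge1/2$. As $w\le0$ outside $I$, we conclude that, uniformly on $\R$,
\[
\log W-P\psi\le-\pi(|\xi|-b)_++u-Pu-(\log\ell)^2P\one_E\le-\pi(|\xi|-b)_++o(1).
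\]
Hence $\int We^{-P\psi}\le2b+o(\ell)$.

Next, $\psi\ge0$ everywhere and $\psi\to\infty$ uniformly on $I$, so $\int(e^{-\psi}-1)\le-2b+o(\ell)$. Finally,
\[
\int\psi=\int_I\log W+\int\phi\,P\one_{I^c}+o(\ell),
\]
and
\[
\int\phi\,P\one_{I^c}\le\int_I\frac{\phi(\xi)}{2\pi}\Big(\frac1{b-\xi}+\frac1{b+\xi}\Big)\,d\xi=2b\log2.
\]
Adding these estimates and using \eqref{eq:outer}, we see that $\mc J(g_\psi)$ is at most the right side of \eqref{eq:goal}.

\subsection{The lower bound}
Fix a continuous $\chi$ with compact support in $(-1,1)$ such that $0\le\chi(x)<1/(\pi(1-x^2))$ for $|x|<1$, and put
\[
\theta(\xi)=\one_I(\xi)+b^{-1}\chi(\xi/b).
\]
We claim that, for large $\ell$, all $\xi\in\R$ and all $y>0$,
\begin{equation}\label{eq:theta}
P\theta(\xi)\le1,\qquad\int_{|y-1/2|}^{y+1/2}P_t\theta(\xi)\,dt\le2y.
\end{equation}
Choose $x_0<1$ with $\operatorname{supp}\chi\subset(-x_0,x_0)$, and let $0<t\le3/2$. Uniformly in $t$ and in $|x|\le x_0$,
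\[
P_t\theta(bx)=1+\frac1b\Big(\chi(x)-\frac{2t}{\pi(1-x^2)}+o(1)\Big)\le1+\frac{1-2t}{\pi b(1-x^2)}.
\]
For $|x|>x_0$, we have $1-P_t\one_I(bx)\gg t/b$, while $\chi$ contributes $O_\chi(t/b^2)$; hence $P_t\theta(bx)\le1$. The interval of integration in \eqref{eq:theta} has length at most $2y$ and midpoint at least $1/2$. These bounds therefore give the first claim, and the second for $y\le1$. For $y>1$, the second claim follows from $\theta\le2$.

By density, it suffices to bound $\mc J(g)$ from below for rational $g\in1+\mc H^2$ with no real zeros. Let $z_j=\xi_j-iy_j$ be the zeros of $g$ in the lower half-plane, and put $\psi=-\log|g|^2$ on $\R$. Then
\[
g(z)=g_\psi(z)\prod_j\frac{z-z_j}{z-\bar z_j}.
\]
On $\R$ we have $|g-1|^2-|g_\psi-1|^2=-2\Re(g-g_\psi)$, and at infinity $g-g_\psi=2iz^{-1}\sum_jy_j+O_g(|z|^{-2})$. Closing the contour in the lower half-plane and using \eqref{eq:outer}, we get
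\begin{equation}\label{eq:zeros1}
\int|g-1|^2=\int(e^{-\psi}-1+\psi)+4\pi\sum_jy_j.
\end{equation}
Since $\partial_t\log(x^2+t^2)$ is $2\pi$ times the Poisson kernel, the factorization and \eqref{eq:theta} also give
\begin{equation}\label{eq:zeros2}
\begin{split}
\int\theta(\xi)\log|g(\xi-\tfrac i2)|^2\,d\xi&=-\int\psi\,P\theta-2\pi\sum_j\int_{|y_j-1/2|}^{y_j+1/2}P_t\theta(\xi_j)\,dt\\
&\ge-\int\psi\,P\theta-4\pi\sum_jy_j.
\end{split}
\end{equation}
On $I$, apply the inequality $X\ge\theta+\theta\log(X/\theta)$ to $X=W(\xi)|g(\xi-i/2)|^2$. Together with \eqref{eq:zeros1} and \eqref{eq:zeros2}, it yields
\[
\mc J(g)\ge\int_I\theta\log\frac W\theta+\int\theta+\int\big(e^{-\psi}-1+(1-P\theta)\psi\big).
\]
For $0\le p\le1$, we have
\[
e^{-\psi}-1+(1-p)\psi=p(e^{-\psi}-1)+(1-p)(e^{-\psi}-1+\psi)\ge-p.
\]
As $\int P\theta=\int\theta$, it follows that
\[
\min\mc J\ge\int_I\theta\log\frac W\theta=\int_I\log W+\pi b\int_{-1}^1\chi(x)(1-|x|)\,dx+O_\chi(\log\ell).
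\]
As $\chi$ increases to $1/(\pi(1-x^2))$, the integral $\pi\int\chi(x)(1-|x|)\,dx$ tends to $2\log2$. This proves \eqref{eq:goal}, and with it Lemma \ref{lem:det}.\qed

\end{document}
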